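\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Projective multiresolution analyses]{Projective multiresolution analyses and the classification of localized wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
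For an arbitrary expansive $n\times n$ integer matrix $A$, we characterize the vector bundles over the torus that come from projective multiresolution analyses. All bundles do if and only if $|\det A|>n/2$. We also classify localized orthonormal wavelets up to deformation. Both results rest on the fact that the transfer operator of a matrix low-pass filter in general position has only scalar harmonic functions.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intro}
This paper is concerned with two questions about wavelets in several variables: which vector bundles can carry a multiresolution, and when one wavelet basis can be deformed into another. For each question topology supplies a necessary condition. We prove that in both cases the condition is sufficient, in every dimension and for every dilation matrix. The passage from the topology to the analysis goes through the harmonic functions of a matrix-valued transfer operator.

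Let $A$ be an $n\times n$ integer matrix whose eigenvalues have modulus greater than $1$. Put $q=|\det A|$, and let $r$ be the $q$-fold covering of $X=\R^n/\Z^n$ induced by $A$. An {\it orthonormal wavelet} is a tuple $(\psi_1,\dots,\psi_N)$ for which the functions
$$q^{j/2}\psi_l((A^T)^jt-k),\quad(j\in\Z,\ k\in\Z^n,\ 1\le l\le N),$$
form an orthonormal basis of the complex space $L^2(\R^n)$. Lemari\'e-Rieusset \cite{Lem94} and Auscher \cite{Aus95} showed that a wavelet with some decay and regularity comes from a multiresolution. In several variables the scaling space is then described by a vector bundle over $X$, and good scaling functions exist only if this bundle is trivial.

Packer and Rieffel \cite{PR04} took the bundle as the starting point. In their {\it projective multiresolution analyses} (PMRAs) the scaling space is replaced by a projective $C(X)$-module, called the initial module, and the basic problem is to find the modules that occur. They proved that all do when $n=2$ and $A$ is diagonal, and they reported a non-free example for the quincunx matrix. Packer \cite{Pac07} constructed further families in higher dimensions, and obtained all modules when $n=3$ and $A$ is scalar. Larsen and Raeburn \cite{LR07} recovered the planar theorem by means of direct limits.

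Dutkay and R\o ysland \cite{DR07} proposed a general method. To a filter $m$ on a bundle $\xi$ they attach the transfer operator
$$Rh(x)=\sum_{ry=x}m(y)^*h(y)m(y),\quad(x\in X).$$
If $m$ is Lipschitz and $R1=1$, the continuous fixed points of $R$ form a finite dimensional $C^*$-algebra $\mathfrak H$. A low-pass filter produces a PMRA when $\mathfrak H=\C1$. The method leaves open whether a given bundle has such a filter.

Our first result settles the existence problem. Let $r_*\xi$ be the bundle with fibers $\bigoplus_{ry=x}\xi_y$. A bundle $\xi\neq0$ and a bundle $\eta$ give the initial module and the wavelet module of a PMRA if and only if
\begin{equation}\label{eqmain}
\xi\oplus\eta\cong r_*\xi,
\end{equation}
and the generators can then be taken to be band-limited Schwartz functions (Theorem \ref{thexist}). It follows that all bundles of rank $d$ occur if and only if
$$n\le 2(q-1)d+1.$$
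In particular {\it all nonzero modules occur if and only if $|\det A|>n/2$} (Theorem \ref{thsharp}). This includes every diagonal dilation, and every dilation with $n\le3$. In each dimension $n\ge4$ there are dilations for which some modules are impossible.

Our second result is about deformations. Bonami, Durand and Weiss \cite{BDW96} and Garrig\'os \cite{Gar99} studied a single localized dyadic wavelet on the line, and found path components indexed by a winding number. We treat all $n$, $A$ and $N$. The components of the space of localized wavelets correspond exactly to the classes of isomorphisms $\xi\oplus\C^N\cong r_*\xi$, and each contains a band-limited Schwartz wavelet (Theorem \ref{thclass}). Here $N$ must have the form $(q-1)d$. For $d\ge n/2$ the components are indexed by the group
\begin{equation}\label{eqgroup}
\bigoplus_{j\text{ odd}}\coker(1-B_j)\ \oplus\bigoplus_{j\text{ even}}\ker(1-B_j),
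\end{equation}
where $B_j=q(\Lambda^jA^T)^{-1}$ acts on $\Lambda^j\Z^n$ (Theorem \ref{thstable}). For smaller $d$ the correspondence still holds, but we do not compute the homotopy sets that it involves.

Section \ref{filt} sets up filters and refinement operators, following \cite{DR07}. In Section \ref{harm} we prove that $\mathfrak H=\C1$ for an open dense set of low-pass filters, and that whole paths of filters can be pushed into this set. The zeros of $\det m$ are often forced by the topology, so we do not try to remove them. We arrange instead that every tree of preimages meets them on only a few levels. In Section \ref{band} we truncate a filter in the spectral decomposition of a weighted correlation function. This makes the scaling functions band-limited without changing the homotopy class. Section \ref{init} contains the existence theorems, and Section \ref{loca} the classification.

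\section{Filters and refinement operators}\label{filt}
\subsection{The setting}
Let $p:\R^n\to X$ be the quotient map and let $G=r^{-1}(0)$. Functions on $X$ are also regarded as periodic functions on $\R^n$. We use the Euclidean norm given by $|z|^2=\sum_{j\ge0}\|A^{-j}z\|^2$, for which $|A^{-1}z|\le\theta|z|$ with some $\theta<1$.

Vector bundles are complex, and a bundle map is called injective if it is injective on every fiber. The letter $\xi$ denotes a bundle of rank $d\ge1$, realized as a smooth subbundle of a trivial Hermitian bundle. Maps defined on $\xi$ are extended by zero on its orthogonal complement. They thus become operator-valued functions on $\R^n$, and we put $\|\cdot\|_1=\|\cdot\|_\infty+\Lip(\cdot)$.

Let $\E$ be the Hilbert bundle with fibers $\E_x=\ell^2(p^{-1}x)$. A choice of lift of $x$ identifies $\E_x$ with $\ell^2(\Z^n)$. Sections of $\E$ are functions on $\R^n$. The continuous sections form the Hilbert $C(X)$-module $\Xi$ of \cite{PR04}. The Lipschitz sections form the space $\Xi_1$ of \cite{DR07}, which we equip with the norm $\|\cdot\|_1$. Since $A^{-1}p^{-1}x$ is the disjoint union of the sets $p^{-1}y$ with $ry=x$, we have a unitary bundle map
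$$D:r_*\E\to\E,\qquad (Dc)(z)=c(A^{-1}z).$$

\begin{definition}[\cite{PR04}]
A {\it PMRA} consists of a closed, finitely generated projective submodule $V_0\subset\Xi$ and its dilates $V_j=\{f\circ A^{-j}: f\in V_0\}$, such that $V_0\subset V_1$, $\bigcup_jV_j$ is dense in $\Xi$, and $\bigcap_jV_j=\{0\}$. Its {\it wavelet module} is $V_1\ominus V_0$.
\end{definition}

By the Serre-Swan theorem and the open mapping theorem, $V_0$ is the module of sections of a subbundle $\zeta\subset\E$ of finite rank, the {\it initial bundle}. It satisfies
\begin{equation}\label{eqpmra}
\zeta\subset D(r_*\zeta),\qquad c(0)\ne0\ \text{ for some }c\in\zeta_0.
\end{equation}
Conversely, every subbundle of finite rank satisfying \eqref{eqpmra} defines a PMRA \cite[Propositions 13 and 14]{PR04}. We call $D(r_*\zeta)\ominus\zeta$ the {\it wavelet bundle}. A measurable orthonormal frame of $\zeta$ gives the Fourier transforms of scaling functions for an ordinary multiresolution analysis of finite multiplicity. Hence any orthonormal frame of the wavelet bundle is the Fourier transform of an orthonormal wavelet.

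A bundle map $m:r^*\xi\to\xi$ is a continuous family of linear maps $m(y):\xi_{ry}\to\xi_y$. It carries the same information as
$$\sigma_m:\xi\to r_*\xi,\qquad \sigma_m(x)v=(m(y)v)_{ry=x}.$$
Write $m^{(j)}(y)=m(y)m(ry)\cdots m(r^{j-1}y)$. Then $R1=\sigma_m^*\sigma_m$, and
\begin{equation}\label{eqiter}
R^jh(x)=\sum_{r^jy=x}m^{(j)}(y)^*h(y)m^{(j)}(y).
\end{equation}

\begin{definition}
We call $m$ a {\it filter} if $\sigma_m$ is injective, and a {\it normalized} filter if $R1=1$. A continuous endomorphism $h$ of $\xi$ is {\it harmonic} if $Rh=h$, and $\mathfrak H$ is the set of all such $h$. The {\it refinement operator} acts on bundle maps $W:\xi\to\E$ by
$$M_mW=D\,(r_*W)\,\sigma_m.$$
\end{definition}

The {\it symbol} of $W$ is the family of functionals $\Phi(z)v=(Wv)(z)$, where $z\in\R^n$ and $v\in\xi_{pz}$. The symbol of $M_mW$ is $\Phi(A^{-1}z)m(A^{-1}z)$. Choose representatives $k_1,\dots,k_q$ of $\Z^n/A\Z^n$ and put $y_i(x)=A^{-1}(x+k_i)$. For a fixed unitary $\Pi:\ell^2(\Z^n)^q\to\ell^2(\Z^n)$ we have
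$$M_mW(x)=\Pi\,\diag\big(W(y_i(x))\big)\,\sigma_m(x),\quad(x\in\R^n),$$
where $\sigma_m(x)$ is the column with entries $m(y_i(x))$. Therefore
\begin{equation}\label{eqlip}
\Lip(M_mW)\le\theta\|\sigma_m\|_\infty\Lip(W)+\Lip(\sigma_m)\|W\|_\infty .
\end{equation}

\subsection{Low-pass filters}
Fix a unit vector $v_0\in\xi_0$, and let $w_0\in(r_*\xi)_0$ be its copy in the summand $y=0$. For $N\ge0$, a bundle map $u:\xi\oplus\C^N\to r_*\xi$ is {\it low-pass} if $u(0)v_0=w_0$ and $u(0)^*w_0=v_0$. For isometric $u$ the second equation follows from the first. For $u=\sigma_m$ the condition reads
\begin{equation}\label{eqlow}
m(0)v_0=m(0)^*v_0=v_0,\qquad m(y)v_0=0\quad(y\in G\setminus\{0\}).
\end{equation}

To {\it normalize} an injective map $u$ is to replace it by $u(u^*u)^{-1/2}$. This operation preserves the homotopy class, smoothness and the low-pass condition. It is continuous for $\|\cdot\|_1$, by the holomorphic functional calculus. When applied to a filter, it does not change the rank of any $m(y)$.

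\begin{lemma}\label{lemhom}
Every injective map $\xi\oplus\C^N\to r_*\xi$ is homotopic, through injective maps, to a smooth low-pass isometry. If two Lipschitz low-pass isometries are homotopic through injective maps, then they are joined by a $\|\cdot\|_1$-continuous path of Lipschitz low-pass isometries.
\end{lemma}
\begin{proof}
After normalizing we may work with continuous isometries. Consider the evaluation $u\mapsto u(0)v_0$, with values in the unit sphere $S^{2qd-1}$ of $(r_*\xi)_0$. It is equivariant for the group of unitary automorphisms of $r_*\xi$. This group acts on the sphere transitively and with local sections, as one sees by exponentiating skew-adjoint maps supported near $0$. So the evaluation is a fiber bundle. Since $qd\ge2$, the sphere is simply connected. Hence the inclusion of the fiber over $w_0$ is a bijection on path components.

Injectivity is an open condition for $\|\cdot\|_\infty$, and smooth maps are uniformly dense in the affine space of low-pass maps. We can therefore replace a low-pass isometry by a nearby smooth low-pass map, and a path by a polygonal path with smooth intermediate vertices. It remains to normalize.
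\end{proof}

Let $\mathcal L$ be the space of Lipschitz normalized low-pass filters on $\xi$, with the metric given by $\|\cdot\|_1$. Fix a smooth section $e$ of $\xi$ with $e(0)=v_0$ and $\|e\|_\infty=1$. The next lemma is a variant of the construction in \cite[Section 6]{DR07}.

\begin{lemma}\label{lemscal}
For $m\in\mathcal L$ the limit
$$\Phi_m(z)=\lim_{j\to\infty}e(A^{-j}z)^*m^{(j)}(A^{-j}z)$$
exists and is continuous in $(m,z)$. It is the symbol of a map $W_m:\xi\to\E$ with
$$M_mW_m=W_m,\qquad\|W_m\|_\infty\le1,\qquad\Lip(W_m)\le\frac{\Lip(\sigma_m)}{1-\theta}.$$
The function $h_m=W_m^*W_m$ is harmonic. If $m$ is smooth, then $\Phi_m$ is smooth and each of its derivatives is bounded.
\end{lemma}
\begin{proof}
The function $e(y)^*m(y)-e(ry)^*$ is Lipschitz and vanishes at $0$, and $\|m^{(j)}\|_\infty\le1$. So consecutive terms of the sequence differ by at most $C\theta^j|z|$, with $C$ locally bounded in $m$. This gives the convergence, the continuity, and the equation $\Phi_m(z)=\Phi_m(A^{-1}z)m(A^{-1}z)$.

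Let $W$ have symbol $f(z)e(z)^*$, where $0\le f\le1$ is smooth, has small support, and equals $1$ near $0$. Then $\|M_m^jW\|_\infty\le1$, and the symbols of $M_m^jW$ converge to $\Phi_m$. The two bounds follow from \eqref{eqlip} and Fatou's lemma. Also
$$h_m=(M_mW_m)^*M_mW_m=\sigma_m^*(r_*h_m)\sigma_m=Rh_m.$$

Finally, suppose $m$ is smooth. The factors $m(A^{-j}z)$ and $e(A^{-j}z)^*$ have norm at most $1$, and their derivatives of any fixed positive order are $O(\theta^j)$. By the Leibniz rule, each derivative of the partial products is bounded uniformly in $j$ and $z$.
\end{proof}

\section{Harmonic functions in general position}\label{harm}
We start with a version for bundles of the orthogonality criteria of Cohen \cite{Coh90} and Lawton \cite{Law91}.

\begin{lemma}\label{lemorth}
For $m\in\mathcal L$ the following are equivalent:
\begin{enumerate}
\item $h_m(x)$ is invertible for every $x\in X$;
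\item $\mathfrak H=\C1$;
\item $h_m=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $m(0)w=w$. Since $R1=1$, we have $m(y)w=0$ for $y\in G\setminus\{0\}$. Write a nonzero $k\in\Z^n$ as $A^jk'$ with $k'\in\Z^n\setminus A\Z^n$. Then
$$\Phi_m(k)w=\Phi_m(A^{-1}k')\,m(A^{-1}k')\,w=0.$$
As $\Phi_m(0)=v_0^*$, we obtain
\begin{equation}\label{eqfix}
h_m(0)w=\ip{v_0}{w}v_0\quad\text{whenever }m(0)w=w.
\end{equation}
In particular $h_m(0)v_0=v_0$, so (2) implies (3). Clearly (3) implies (1).

Assume (1). By \eqref{eqfix}, the fixed vectors of $m(0)$ are the multiples of $v_0$. The same holds for $m(0)^*$, because $m(0)$ is a contraction. Let $f\in\mathfrak H$ be self-adjoint. By \eqref{eqlow}, $f(0)v_0=m(0)^*f(0)v_0$, so $f(0)v_0=c_0v_0$ for some real $c_0$.

Let $c$ be the smallest eigenvalue of $f$ over all of $X$, say $f(x)v=cv$ with $v\neq0$. The function $f-c$ is positive and harmonic. By \eqref{eqiter}, $(f(y)-c)m^{(j)}(y)v=0$ whenever $r^jy=x$. By (1) there is $z\in p^{-1}x$ with $\Phi_m(z)v\ne0$. Let $w\in\xi_0$ be a limit point of the vectors $m^{(j)}(A^{-j}z)v$. Then $f(0)w=cw$ and $\ip{v_0}{w}=\Phi_m(z)v\ne0$. This forces $c=c_0$, so $f\ge c_0$. Applying the same argument to $-f$, we get $f=c_0$.
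\end{proof}

We call $m\in\mathcal L$ {\it orthogonal} if these conditions hold.

\begin{lemma}\label{lemcont}
The set of pairs $(m,x)$ for which $h_m(x)$ is invertible is open in $\mathcal L\times X$. The orthogonal filters form an open subset of $\mathcal L$, on which $m\mapsto W_m$ is continuous for $\|\cdot\|_1$.
\end{lemma}
\begin{proof}
The operator $h_m(x)$ is invertible exactly when some $d$ of the functionals $\Phi_m(x+k)$ are linearly independent. This is an open condition. Since $X$ is compact, orthogonality is open too.

Let $m_i\to m$, all orthogonal, and put $\Delta_i=W_{m_i}-W_m$. The vectors $W_{m_i}(x)v$ converge coordinatewise to $W_m(x)v$, and all of them have norm $\|v\|$. So they converge in norm. The Lipschitz constants are bounded, and hence $\|\Delta_i\|_\infty\to0$. Now apply \eqref{eqlip} to $\Delta_i=M_{m_i}\Delta_i+M_{m_i-m}W_m$. We get
$$(1-\theta)\Lip(\Delta_i)\le C\big(\|\Delta_i\|_\infty+\|m_i-m\|_1\big),$$
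and the right side tends to $0$.
\end{proof}

\begin{theorem}\label{thgen}
Every path $(m_t)_{0\le t\le1}$ in $\mathcal L$ can be approximated uniformly by paths of orthogonal filters. If all $m_t$ are smooth, the new filters can be taken smooth. If $m_0$ and $m_1$ are orthogonal, they can be kept fixed. In particular $\mathfrak H=\C1$ on an open dense subset of $\mathcal L$.
\end{theorem}
\begin{proof}
We make finitely many arbitrarily small perturbations, all of which preserve smoothness. Each achieves an open condition, which the later ones therefore do not destroy. We keep the notation $m_t$, and write $\Phi_t$, $h_t$ for the associated objects.

Complex matrices of non-maximal rank form an algebraic set of real codimension at least $2$. So every path of matrices can be approximated by a path of matrices of maximal rank. We spread such corrections by smooth bump functions, and then normalize. This gives the following device:
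\begin{itemize}
\item[$(*)$] On any given finite subset of $X\setminus G$, we can make $m_t$ invertible for all $t$.
\end{itemize}
In the same way we fix $y_*\in G\setminus\{0\}$ and make $m_t(y_*)$ injective on $v_0^\perp$, keeping \eqref{eqlow}.

{\it Step 1: the origin.} Choose distinct $z_1,\dots,z_d\in p^{-1}y_*$, and put $y_{i,j}=p(A^{-j}z_i)$ for $j\ge1$. The point $y_{i,j}$ first reaches $0$ after $j+1$ applications of $r$. So these points lie outside $G$, and points with different $j$ are different. They accumulate only at $0$. Take $J$ so large that $y_{1,J},\dots,y_{d,J}$ are distinct and $\Phi_t(A^{-J}z_i)\ne0$ for all $i$ and $t$. By $(*)$ we may assume that $m_t(y_{i,j})$ is invertible for $j\le J$. Then
$$\Phi_t(z_i)=c_i(t)b_i(t),\qquad c_i(t)=\Phi_t(A^{-J}z_i)\neq0,\quad b_i(t)=m_t^{(J)}(y_{i,J}),$$
and $b_i(t)$ is invertible.

Approximate the $d$ functionals $c_i(t)b_i(t)$, continuously in $t$, by linearly independent functionals $\rho_i(t)$. There are unitaries $u_i(t)$, close to $1$ and continuous in $t$, such that $c_i(t)u_i(t)$ is a positive multiple of $\rho_i(t)b_i(t)^{-1}$. Fix disjoint neighborhoods of the points $y_{i,J}$ that contain no other $y_{i',j}$ and no point of $G$. Extend the $u_i(t)$ to a path of smooth unitary automorphisms $u_t$ of $\xi$, close to $1$ in $\|\cdot\|_1$ and equal to $1$ outside these neighborhoods. Replace $m_t(y)$ by $u_t(y)m_t(y)$. The new filter lies in $\mathcal L$, and its functionals $\Phi_t(z_i)=c_i(t)u_i(t)b_i(t)$ are independent. Thus $h_t(y_*)$ is invertible.

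If now $h_t(0)v=0$, harmonicity gives $m_t(y_*)v=0$, so $v\in\C v_0$. Then $v=0$ by \eqref{eqfix}. By Lemma \ref{lemcont}, there is a neighborhood $U$ of $0$ on which $h_m$ is invertible for all $m\in\mathcal L$ near the path. Fix $\ell\ge1$ with $r^\ell U=X$.

{\it Step 2: short cycles.} Let $S$ be the finite set of periodic points of $r$ of period at most $(n+1)\ell$. If $x\ne0$, no iterated preimage of $x$ lies in $G$. By $(*)$ we make $m_t$ invertible on $r^{-j}x$ for $x\in S\setminus\{0\}$ and $1\le j\le\ell$. For such $x$, choose $y\in U$ with $r^\ell y=x$. Then \eqref{eqiter} gives
$$h_t(x)\ge m_t^{(\ell)}(y)^*h_t(y)m_t^{(\ell)}(y)>0.$$
So there is an open set $U'\supset S\cup U$ on which $h_m$ is invertible for all $m\in\mathcal L$ near the path. Put $K=X\setminus U'$.

{\it Step 3: few singular levels.} For $x\in K$, call a level $j\in\{1,\dots,(n+1)\ell\}$ {\it singular} for a filter if the filter fails to be invertible at some point of $r^{-j}x$. We will arrange that, for all $t$, each $x\in K$ has at most $n$ singular levels.

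Consider the tuples $\mathbf y=(y_0,\dots,y_n)$ such that
$$r^{j_0}y_0=\dots=r^{j_n}y_n\in K,\qquad 1\le j_0<\dots<j_n\le(n+1)\ell.$$
For each choice of levels, they form a compact subset of a finite covering space of $X$. The entries of a tuple are distinct and lie outside $G$, because $K\cap S=\emptyset$. By compactness there is a finite dimensional space $\mathcal T$ of smooth maps $r^*\xi\to\xi$, vanishing on $G$, such that all the evaluations
$$\mathrm{ev}_{\mathbf y}:\mathcal T\to\bigoplus_{i=0}^n\operatorname{Hom}(\xi_{ry_i},\xi_{y_i})$$
are onto. Replace $m_t$ by a close polygonal path, not necessarily normalized, so that $m_t(y)$ is Lipschitz in $(t,y)$. Call $\tau\in\mathcal T$ {\it bad} if, for some $t$ and $\mathbf y$, all the entries of $\mathrm{ev}_{\mathbf y}(m_t+\tau)$ are singular.

Locally in $\mathbf y$ we trivialize the bundles and split $\mathcal T=\mathcal T_1\oplus\mathcal T_2$, with $\mathrm{ev}_{\mathbf y}$ bijective on $\mathcal T_1$. A bad element then has the form
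$$\tau_2+(\mathrm{ev}_{\mathbf y}|_{\mathcal T_1})^{-1}\big(Z-\mathrm{ev}_{\mathbf y}(m_t+\tau_2)\big),$$
where $\tau_2\in\mathcal T_2$ and $Z$ is a tuple of $n+1$ singular matrices. This expression is locally Lipschitz in $(t,\mathbf y,Z,\tau_2)$. These variables range over finitely many manifolds of real dimension at most
$$1+n+\dim_\R\mathcal T-2(n+1)<\dim_\R\mathcal T.$$
So the bad elements form a null set. Choose a small $\tau$ that is not bad, and normalize $m_t+\tau$.

{\it Step 4: conclusion.} Fix $t$, a point $x\in K$ and a nonzero $v\in\xi_x$. One of the $n+1$ blocks $\{i\ell+1,\dots,(i+1)\ell\}$, $0\le i\le n$, has no singular level. Since $R^{i\ell}1=1$, there is $y\in r^{-i\ell}x$ with $m_t^{(i\ell)}(y)v\ne0$. Choose $y'\in U$ with $r^\ell y'=y$. Then $m_t^{(\ell)}(y')$ is invertible, so $v'=m_t^{((i+1)\ell)}(y')v\ne0$. By \eqref{eqiter},
$$\ip{v}{h_t(x)v}\ge\ip{v'}{h_t(y')v'}>0.$$
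Hence $h_t$ is invertible on $K\cup U'=X$, and $m_t$ is orthogonal.

If the original endpoints are orthogonal, we join them to the new ones by normalized segments and reparametrize slightly. These short segments consist of orthogonal filters, by Lemma \ref{lemcont}. Density follows by taking constant paths.
\end{proof}

\section{Band-limited scaling functions}\label{band}
The symbols obtained so far may decay slowly. We now deform the filter until its symbol has compact support.

\begin{definition}
A PMRA is of {\it Meyer type} if its initial bundle is $W\xi$ for an injective map $W$ with a smooth, compactly supported symbol.
\end{definition}

In that case the initial bundle and the wavelet bundle are smooth, and their smooth sections belong to $C_c^\infty(\R^n)$. For the trivial line bundle in the plane, such analyses were constructed by Bownik and Speegle \cite{BS02}.

Let $m$ be a smooth orthogonal filter, and write $\Phi=\Phi_m$. Fix an integer $s>n/2$ with $\theta^{-s}>2d^2\sqrt q$. Define
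$$g(x)=\sum_{z\in p^{-1}x,\ z\ne0}|z|^{-2s}\,\Phi(z)^*\Phi(z),\quad(x\in X).$$
For $x\neq0$ this is smooth and positive definite. By the proof of Lemma \ref{lemorth}, $g(0)$ vanishes on $v_0$, and it is positive definite on $v_0^\perp$. The refinement equation gives
\begin{equation}\label{eqgrow}
\sum_{ry=x}\|g(y)^{1/2}m(y)v\|^2=\sum_{z\in p^{-1}x,\ z\neq0}|A^{-1}z|^{-2s}|\Phi(z)v|^2\ge\theta^{-2s}\|g(x)^{1/2}v\|^2.
\end{equation}

\begin{lemma}\label{lemgamma}
The function $g^{-1}$ extends from $X\setminus\{0\}$ to a smooth endomorphism $\gamma\geq0$ of $\xi$. We have $\gamma(0)v_0=0$, and on $v_0^\perp$ the operator $\gamma(0)$ is the inverse of $g(0)$. The smallest eigenvalue $\lambda(x)$ of $\gamma(x)$ satisfies $\lambda(x)/|x|^{2s}\to1$ as $x\to0$.
\end{lemma}
\begin{proof}
For small $x\neq0$ write $\phi=\Phi(x)$ and $g=(|x|^{-2s}-1)\phi^*\phi+g_1$. Then $g_1$ extends smoothly to $0$, it is positive definite there, and $g_1(0)=v_0v_0^*+g(0)$. The formula for the inverse of a rank one perturbation gives
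$$g^{-1}=g_1^{-1}-\frac{g_1^{-1}\phi^*\phi\, g_1^{-1}}{\varepsilon+\phi\, g_1^{-1}\phi^*},\qquad\varepsilon=\frac{|x|^{2s}}{1-|x|^{2s}}.$$
The right side is smooth at $0$, with value $g_1(0)^{-1}-v_0v_0^*$. The last claim follows from $\lambda(x)=\|g(x)\|^{-1}$.
\end{proof}

Let $E_a(x)$ be the spectral projection of $\gamma(x)$ for the eigenvalue $a$. Choose a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\kappa(a,b)=\chi(b/a)$ for $a>0$. Put also $\kappa(0,0)=1$, and $\kappa(0,b)=0$ for $b>0$. We define
\begin{equation}\label{eqtrunc}
\tilde m(y)=\sum_{a,b}\kappa(a,b)\,E_b(y)\,m(y)\,E_a(ry).
\end{equation}
Thus $\tilde m$ keeps only transitions that divide the eigenvalue of $\gamma$ by at least $2$.

\begin{lemma}\label{lemtrunc}
The map $\tilde m$ is smooth and low-pass. The segment from $m$ to $\tilde m$ consists of filters.
\end{lemma}
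\begin{proof}
The function $\kappa$ is smooth for $a>0$, and it vanishes near each point $(0,b)$ with $b>0$. The only pairs close to $(0,0)$ that occur in \eqref{eqtrunc} are $(\lambda(Ay),\lambda(y))$ with $y$ near $0$. For these $\kappa=1$, by Lemma \ref{lemgamma} and the inequality $\theta^{2s}<1/4$. So, locally in $y$, we may replace $\kappa$ by a function in $C_c^\infty(\R^2)$. Fourier inversion then gives
$$\tilde m(y)=\iint F(\alpha,\beta)\,e^{i\beta\gamma(y)}\,m(y)\,e^{i\alpha\gamma(ry)}\,d\alpha\,d\beta$$
with a Schwartz function $F$. The $y$-derivatives of the exponentials grow polynomially in $(\alpha,\beta)$, so $\tilde m$ is smooth. It inherits \eqref{eqlow} from $m$, because $E_0(0)=v_0v_0^*$.

Let $v\in\xi_x$, with $v\perp v_0$ if $x=0$, and let $ry=x$. Only pairs with $b>a/4>0$ contribute to $(m-\tilde m)(y)v$. There are at most $d^2$ of them, so
$$\|g(y)^{1/2}(m-\tilde m)(y)v\|\le\sum_{b>a/4>0}b^{-1/2}\|E_a(x)v\|\le2d^2\|g(x)^{1/2}v\|.$$
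Put $m_t=(1-t)m+t\tilde m$. From \eqref{eqgrow} we obtain
$$\Big(\sum_{ry=x}\|g(y)^{1/2}m_t(y)v\|^2\Big)^{1/2}\ge(\theta^{-s}-2d^2\sqrt q)\,\|g(x)^{1/2}v\|.$$
So $\sigma_{m_t}(x)$ is injective for $x\ne0$, and $\sigma_{m_t}(0)$ is injective on $v_0^\perp$. Finally, $\sigma_{m_t}(0)$ maps $v_0$ to $w_0$ and $v_0^\perp$ into $w_0^\perp$, so it is injective.
\end{proof}

\begin{theorem}\label{thmeyer}
Every filter on $\xi$ is homotopic, through filters, to a smooth filter $\tilde m$ whose refinement operator has an injective fixed point $\tilde W$ with a smooth, compactly supported symbol that is nonzero at $0$. The bundle $\tilde W\xi$ is the initial bundle of a PMRA of Meyer type.
\end{theorem}
\begin{proof}
By Lemma \ref{lemhom} and Theorem \ref{thgen}, we may start from a smooth orthogonal filter $m$. Define $\tilde m$ by \eqref{eqtrunc}. It is homotopic to $m$ by Lemma \ref{lemtrunc}.

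Near $0$ the eigenvalue $\lambda$ is simple, so it has a smooth unit eigenvector $\tilde e$ with $\tilde e(0)=v_0$. Put $c(y)=\tilde e(y)^*\tilde m(y)\tilde e(Ay)$, and note that $c(0)=1$. Let $\Omega\subset\R^n$ be an open ball about $0$, so that $\Omega\subset A\Omega$. Take it so small that $p$ is injective on $A\Omega$, that $\lambda$ is simple and $\tilde e$ is defined on the closure of $A\Omega$, and that $|c-1|<1/2$ on $\Omega$. By compactness, every sufficiently small eigenvalue of $\gamma$ occurs over $p\Omega$ and is the eigenvalue $\lambda$.

The range of $\tilde m^{(j)}(y)$ lies in the spectral subspace of $\gamma(y)$ for the interval $[0,2^{-j}\|\gamma\|_\infty]$. So there is $J$ such that, for $j\ge J$,
\begin{equation}\label{eqabsorb}
\tilde m^{(j)}(y)=0\quad(y\notin p\Omega),\qquad\operatorname{ran}\tilde m^{(j)}(y)\subset\C\tilde e(y)\quad(y\in p\Omega).
\end{equation}
On a bounded set and for large $j$, put $\tilde\Phi_j(z)=\tilde e(A^{-j}z)^*\tilde m^{(j)}(A^{-j}z)$. By \eqref{eqabsorb}, $\tilde\Phi_{j+1}(z)=c(A^{-j-1}z)\tilde\Phi_j(z)$. Hence $\tilde\Phi_j$ converges locally uniformly, with all derivatives, to a smooth limit $\tilde\Phi$. We have
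$$\tilde\Phi(z)=\tilde\Phi(A^{-1}z)\tilde m(A^{-1}z),\qquad\tilde\Phi(0)v_0=1.$$

Suppose $\tilde\Phi(z)\ne0$. By \eqref{eqabsorb}, $A^{-j}z\in\Omega+\Z^n$ for all $j\ge J$. For large $j$ we have $A^{-j}z\in\Omega$. Since $A\Omega\cap(\Omega+\Z^n)=\Omega$, downward induction gives $A^{-J}z\in\Omega$. So $\tilde\Phi$ has compact support, and it is the symbol of a fixed point $\tilde W$ of $M_{\tilde m}$.

Let $0\ne v\in\xi_x$. As $\tilde m$ is a filter, there is $y\in r^{-J}x$ with $\tilde m^{(J)}(y)v\ne0$. By \eqref{eqabsorb}, we may take $y\in\Omega$, and this vector is $\alpha\tilde e(y)$ with $\alpha\ne0$. Then
$$\tilde\Phi(A^Jy)v=\alpha\prod_{j\ge1}c(A^{-j}y)\ne0.$$
Thus $\tilde W$ is injective, and $\tilde W\xi$ satisfies \eqref{eqpmra}.
\end{proof}

\section{The initial modules}\label{init}
\begin{theorem}\label{thexist}
Let $\xi\ne0$ and $\eta$ be vector bundles over $X$. The following are equivalent:
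\begin{enumerate}
\item $\xi$ and $\eta$ are isomorphic to the initial bundle and the wavelet bundle of a PMRA;
\item the same holds for a PMRA of Meyer type;
\item $\xi\oplus\eta\cong r_*\xi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Only the implication from (3) to (2) needs proof. The isomorphism restricts to a filter on $\xi$ whose cokernel is $\eta$. Apply Theorem \ref{thmeyer}. The wavelet bundle of the resulting PMRA is isomorphic to $\coker\sigma_{\tilde m}$, by means of $D(r_*\tilde W)$. Homotopic injective maps have isomorphic cokernels, so this bundle is $\eta$.
\end{proof}

We say that $\xi$ {\it occurs} if it is isomorphic to the initial bundle of a PMRA. By Theorem \ref{thexist}, this happens exactly when $\xi$ embeds in $r_*\xi$. The manifold of injective linear maps $\C^d\to\C^{qd}$ is $2(q-1)d$-connected. So obstruction theory gives the following standard fact (see \cite{Hus94}):
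\begin{itemize}
\item[$(**)$] Over a finite complex of dimension at most $2(q-1)d+1$, every bundle of rank $d$ embeds in every bundle of rank $qd$.
\end{itemize}
The bundle $r^*r_*\xi$ is the sum of the translates of $\xi$ by the elements of $G$. Translations are homotopic to the identity, so
\begin{equation}\label{eqpull}
r^*r_*\xi\cong\xi^{\oplus q}.
\end{equation}

\begin{lemma}\label{lemline}
Let $L$ be a line bundle, and put $\beta=c_1(L)-r^*c_1(L)\in H^2(X,\Z)$. Then $L^{\oplus d}$ occurs if and only if $\beta^{(q-1)d+1}=0$.
\end{lemma}
\begin{proof}
Put $L'=L\otimes r^*L^{-1}$, so that $c_1(L')=\beta$ and $r_*L'\cong r_*L\otimes L^{-1}$. Then $L^{\oplus d}$ occurs exactly when $(r_*L')^{\oplus d}$ has a trivial subbundle of rank $d$.

If it has one, then so does $(L')^{\oplus qd}$, by \eqref{eqpull}. With $k=(q-1)d+1$, the $k$-th Chern class of this bundle must vanish. That class is $\binom{qd}{k}\beta^k$, and $H^*(X,\Z)$ has no torsion. So $\beta^k=0$.

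Conversely, suppose $\beta^k=0$. As an alternating form on $\R^n$, $\beta$ has rank at most $2(q-1)d$. Its radical defines a subtorus $T$, and $L'$ is pulled back from $X/T$. Identify $r$ with the composition
$$X\to X/(G\cap T)\to X/G.$$
Under the first map, the direct image of the trivial line bundle is a sum of flat line bundles on a torus, so it is trivial. The direct image of $L'$ is therefore again pulled back from $X/T$. The second map is the pull-back of the covering $X/T\to X/(T+G)$. Consequently $r_*L'$ is pulled back from the torus $X/(T+G)$, whose dimension is at most $2(q-1)d$. We conclude by applying $(**)$ on that torus.
\end{proof}

\begin{theorem}\label{thsharp}
Let $A$ be any expansive $n\times n$ integer matrix, and let $q=|\det A|$.
\begin{enumerate}
\item All bundles of rank $d$ occur if and only if $n\le2(q-1)d+1$.
\item Every nonzero finitely generated projective $C(X)$-module is isomorphic to the initial module of a PMRA if and only if $q>n/2$.
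\item A line bundle $L$ occurs if and only if $(c_1(L)-r^*c_1(L))^q=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The inequality in (1) is sufficient by $(**)$. Suppose it fails, so that $n\ge2k$ with $k=(q-1)d+1$. The eigenvalues of $r^*$ on $H^2(X,\Z)$ are products of two eigenvalues of $A$. Hence the image of $1-r^*$ has finite index. We can therefore choose $L$ so that $\beta$ is a nonzero multiple of $\sum_{i=1}^kdx_{2i-1}\wedge dx_{2i}$. Then $\beta^k\ne0$, and $L^{\oplus d}$ does not occur, by Lemma \ref{lemline}. This proves (1), and (2) follows from it. Part (3) is the case $d=1$ of Lemma \ref{lemline}.
\end{proof}

For $n\le5$ this decides every case. The only bundles that fail to occur are line bundles with $(c_1-r^*c_1)^2\neq0$, when $q=2$.

\section{Localized wavelets}\label{loca}
We call an orthonormal wavelet $\Psi=(\psi_1,\dots,\psi_N)$ {\it localized} if $\hat\psi_l\in\Xi_1$ for all $l$. Let $\mathcal W_N$ be the set of these wavelets, with the topology of $\Xi_1^N$. By the Sobolev embedding on unit cubes, $\hat\psi\in\Xi_1$ whenever $(1+|t|)^a\psi\in L^2$ for some $a>n/2+1$. So $\mathcal W_N$ contains all the compactly supported wavelets and all the Schwartz wavelets with $N$ generators.

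The next proposition is a form of the theorem of Lemari\'e-Rieusset and Auscher \cite{Lem94,Aus95}. We include a proof because we assume no regularity of $\psi_l$, and because we need the continuous dependence.

\begin{proposition}\label{propla}
Let $\Psi\in\mathcal W_N$. Then $d=N/(q-1)$ is an integer. There is a PMRA whose initial bundle $\zeta_\Psi$ has rank $d$ and contains the unit vector $\delta_0\in\E_0$, and whose wavelet bundle has the orthonormal frame $\hat\psi_1,\dots,\hat\psi_N$. The projection $P_\Psi$ onto $\zeta_\Psi$ is Lipschitz, and $\Psi\mapsto P_\Psi$ is continuous for $\|\cdot\|_1$.
\end{proposition}
\begin{proof}
For a field of operators $Q$ on $\E$ put $\mathcal DQ=D(r_*Q)D^{-1}$. In coordinates, $\mathcal DQ(x)=\Pi\diag(Q(y_i(x)))\Pi^*$. Hence $\Lip(\mathcal DQ)\le\theta\Lip(Q)$.

Since the integer translates of the $\psi_l$ are orthonormal, the sections $\hat\psi_l$ are orthonormal in each fiber. Let $Q_0$ be the projection onto their span, and let $Q_j=\mathcal D^jQ_0$ for $j\ge0$. On the Fourier side, $Q_j$ is the projection onto the span of the wavelets of scale $j$. So the projections $Q_j(x)$ are mutually orthogonal for almost every $x$, and by continuity for every $x$. Define, with strong convergence,
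$$P=P_\Psi=1-\sum_{j\ge0}Q_j.$$
Then $\mathcal DP=P+Q_0$ and $\Lip(P)\le\Lip(Q_0)/(1-\theta)$. Being norm continuous, $P$ has constant rank.

The diagonal entry of $P$ at $z\in\R^n$ is the continuous function
$$\omega(z)=1-\sum_{j\ge0}\sum_l|\hat\psi_l(A^{-j}z)|^2.$$
Every orthonormal wavelet for an expansive integer matrix satisfies the Calder\'on identity $\sum_{j\in\Z}\sum_l|\hat\psi_l(A^jz)|^2=1$ almost everywhere \cite{Cal00}. So the rank of $P$ is
$$\int_{\R^n}\omega(z)\,dz=N\sum_{j\ge1}q^{-j}=\frac N{q-1}.$$
Moreover $1-\omega(A^{-i}z)$ is the tail of a convergent series. Letting $i\to\infty$ gives $\omega(0)=1$, which means that $\delta_0$ lies in the range of $P(0)$. Thus $\zeta_\Psi=\operatorname{ran}P$ satisfies \eqref{eqpmra}, with wavelet bundle $\operatorname{ran}Q_0$.

Let $\Psi'\in\mathcal W_N$ be a second wavelet, and put $\Delta=P_\Psi-P_{\Psi'}$. As above,
$$\Lip(\Delta)\le\Lip(Q_0-Q_0')/(1-\theta).$$
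Let $\|\cdot\|_2$ denote the $L^2(X)$ norm of the fiberwise Hilbert-Schmidt norm. We have $\|\mathcal D\Delta\|_2=\sqrt q\,\|\Delta\|_2<\infty$ and $\mathcal D\Delta-\Delta=Q_0-Q_0'$. Therefore
$$(\sqrt q-1)\|\Delta\|_2\le\|Q_0-Q_0'\|_2.$$
Together these two estimates control $\|\Delta\|_1$.
\end{proof}

From now on $N=(q-1)d$.

\begin{definition}
Consider pairs $(\xi,u)$, where $\xi$ is a bundle of rank $d$ and $u:\xi\oplus\C^N\to r_*\xi$ is an isomorphism. Two pairs $(\xi,u)$ and $(\xi',u')$ are {\it equivalent} if there is an isomorphism $f:\xi\to\xi'$ such that $(r_*f)u$ and $u'(f\oplus1)$ are homotopic through isomorphisms. Let $\mathcal F_d$ be the set of equivalence classes. The {\it class} of $\Psi\in\mathcal W_N$ is the class of the pair $(\zeta_\Psi,u_\Psi)$, where
$$u_\Psi(v,c)=D^{-1}\Big(v+\sum_lc_l\hat\psi_l\Big).$$
\end{definition}

\begin{theorem}\label{thclass}
Two wavelets in $\mathcal W_N$ are joined by a path if and only if they have the same class. Every element of $\mathcal F_d$ is the class of a wavelet with $\hat\psi_1,\dots,\hat\psi_N\in C_c^\infty(\R^n)$. Thus the path components of $\mathcal W_N$ are open, and they are in bijection with $\mathcal F_d$.
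\end{theorem}
\begin{proof}
Suppose $\Psi'$ is close to $\Psi$. By Proposition \ref{propla}, $P_{\Psi'}$ restricts to an almost isometric isomorphism $f:\zeta_\Psi\to\zeta_{\Psi'}$. The maps $(r_*f)u_\Psi$ and $u_{\Psi'}(f\oplus1)$ are uniformly close, hence homotopic. So the class is locally constant.

Now suppose that $\Psi_0$ and $\Psi_1$ have the same class, by means of an isomorphism $f$. Choose a smooth bundle $\xi$ and isomorphisms $W_i:\xi\to\zeta_{\Psi_i}$ with $W_1$ homotopic to $fW_0$. By approximation and normalization we make $W_i$ Lipschitz and unitary. Since $U(d)$ is connected, a modification near $0$ gives $W_iv_0=\delta_0$ without changing the homotopy classes. The maps
$$u_i=(r_*W_i)^{-1}u_{\Psi_i}(W_i\oplus1),\quad(i=0,1),$$
are then homotopic Lipschitz low-pass unitaries. Write $u_i=(\sigma_{m_i},\nu_i)$, where $\nu_i$ is the restriction to $\C^N$. By construction $M_{m_i}W_i=W_i$, and the symbol of $W_i$ is continuous with value $v_0^*$ at $0$. Iterating the refinement equation shows that $W_i=W_{m_i}$. In particular $m_0$ and $m_1$ are orthogonal.

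By Lemma \ref{lemhom}, we can join $u_0$ to $u_1$ by a path $(\sigma_{m_t},\nu_t)$ of Lipschitz low-pass unitaries. By Theorem \ref{thgen}, we can replace $m_t$ by a nearby path of orthogonal filters with the same endpoints. We then replace $\nu_t$ by the normalization of $(1-\sigma_{m_t}\sigma_{m_t}^*)\nu_t$, so that $(\sigma_{m_t},\nu_t)$ is again unitary. The bundle $W_{m_t}\xi$ satisfies \eqref{eqpmra}, and the columns of
$$D\,(r_*W_{m_t})\,\nu_t$$
form an orthonormal frame of its wavelet bundle. They define a wavelet in $\mathcal W_N$, which depends continuously on $t$ by Lemma \ref{lemcont}. This path joins $\Psi_0$ to $\Psi_1$.

Finally, let a pair $(\xi,u)$ be given. Theorem \ref{thmeyer} deforms $u|_\xi$ to $\sigma_{\tilde m}$ through injective maps. Their cokernels form a bundle over $X\times[0,1]$, so the trivialization given by $u$ extends along the homotopy. Thus $u$ is homotopic to an isomorphism $(\sigma_{\tilde m},\nu)$. Put $\zeta=\tilde W\xi$. The columns of $D(r_*\tilde W)\nu$ form a frame of a complement of $\zeta$ in $D(r_*\zeta)$. Project them to the wavelet bundle, approximate them by smooth sections, and normalize. None of these steps changes the class. We obtain a wavelet $\Psi$ with $\hat\psi_l\in C_c^\infty(\R^n)$. Both $\zeta$ and $\zeta_\Psi$ describe the span of the wavelets of negative scale, so they coincide. Hence $\Psi$ has the required class.
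\end{proof}

\subsection{Counting the components}
The group $K^*(X)$ is the exterior algebra $\Lambda^*\Z^n$. Its even part is $K^0(X)$, its odd part is $K^1(X)$, and $r^*$ acts on $\Lambda^j\Z^n$ as $\Lambda^jA^T$. The direct image acts on bundles and on their automorphisms, and hence on $K^*(X)$. As in \eqref{eqpull} we have $r^*r_*=q$. So $r_*$ acts on $\Lambda^j\Z^n$ as
$$B_j=q(\Lambda^jA^T)^{-1}.$$
Up to sign, the eigenvalues of $B_j$ are products of $n-j$ eigenvalues of $A$. Therefore $1-B_j$ is injective for $j<n$, while $B_n$ is the sign of $\det A$.

\begin{theorem}\label{thstable}
Let $N=(q-1)d$ with $d\ge n/2$. Then the path components of $\mathcal W_N$ are in bijection with the group \eqref{eqgroup}. There are finitely many of them if and only if $\det A<0$.
\end{theorem}
\begin{proof}
We compute $\mathcal F_d$. Bundles of a given rank at least $n/2$ are classified by reduced $K$-theory \cite{Hus94}. So an isomorphism $\xi\oplus\C^N\cong r_*\xi$ exists if and only if $[\xi]-d$ is fixed by $r_*$. Since $B_0=q$, the bundles $\xi$ with this property correspond to the elements of $\ker(1-r_*)$ in $K^0(X)$.

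For a bundle $\eta$ of rank $k$, consider the fibration of unitary automorphism groups
$$\Aut(\eta)\to\Aut(\eta\oplus\C)\to\{\text{unit sections of }\eta\oplus\C\}.$$
Its base is a space of sections of an $S^{2k+1}$-bundle. So the base is connected if $n\le2k$, and simply connected if $n<2k$. Passing to the limit, we see that $\pi_0\Aut(\eta)\to K^1(X)$ is onto if $n\le 2k$, and bijective if $n<2k$.

Fix a pair $(\xi,u_0)$. Every other isomorphism is $au_0$ for an automorphism $a$ of $r_*\xi$. Since $n<2qd$, its homotopy class is determined by $[a]\in K^1(X)$, and all values of $[a]$ occur. Replacing $u$ by $(r_*f)u(f\oplus1)^{-1}$, for an automorphism $f$ of $\xi$, adds $r_*[f]-[f]$ to $[a]$. Since $n\le2d$, the class $[f]$ is arbitrary. So the elements of $\mathcal F_d$ with underlying bundle $\xi$ correspond to the cokernel of $1-r_*$ on $K^1(X)$.

This gives \eqref{eqgroup}. The summands with $j<n$ are finite, and the summand with $j=n$ is infinite exactly when $B_n=1$.
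\end{proof}

We say that $\Psi$ {\it has localized scaling functions} if $\zeta_\Psi$ has an orthonormal frame in $\Xi_1$. This is equivalent to the triviality of $\zeta_\Psi$.

\begin{corollary}
Suppose $d\ge n/2$. Then $\mathcal W_N$ contains a wavelet without localized scaling functions if and only if $n$ is even and $\det A>0$. For $d=1$ and arbitrary $n$, it contains one if and only if $n=2$ and $\det A>0$. In both cases the wavelet can be chosen band-limited and of Schwartz class.
\end{corollary}
\begin{proof}
The kernel of $1-r_*$ on $K^0(X)$ is nonzero exactly when $n$ is even and $\det A>0$. This gives the first claim, and also the second when $n\le2$. If $d=1$ and $n>2$, then $c_1(\zeta_\Psi)\in\ker(1-B_2)=0$, so $\zeta_\Psi$ is trivial. The last claim follows from Theorem \ref{thclass}.
\end{proof}

For diagonal dilations of the plane, the role of the sign of $\det A$ already appears in the computation of wavelet modules in \cite{PR04}.

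\begin{example}
On the line the components are indexed by $\Z$ if $A>0$, in agreement with \cite{Gar99}, and by $\Z/2$ if $A<0$. In the plane, for $A=2I$ or $A=\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)$, the matrix $1-B_1$ is invertible over $\Z$. So the Chern number of $\zeta_\Psi$ is a complete invariant, and it takes every integer value. For $A=2I$ in $\R^3$ and $d\ge2$ we have $B_1=4$ and $B_3=1$. The components are then indexed by $(\Z/3)^3\oplus\Z$.
\end{example}

\begin{remark}
The group \eqref{eqgroup} is isomorphic to $K_1$ of the Exel crossed product of $C(X)$ by the covering $r$, which was computed in \cite{EHR11}. So, for $d\geq n/2$, the $K$-theory of this $C^*$-algebra counts the deformation classes of localized wavelet bases.
\end{remark}

\begin{thebibliography}{BDW96}

\bibitem[Aus95]{Aus95} P.~Auscher, Solution of two problems on wavelets, {\it J. Geom. Anal.} 5 (1995), 181--236.

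\bibitem[BDW96]{BDW96} A.~Bonami, S.~Durand and G.~Weiss, Wavelets obtained by continuous deformations of the Haar wavelet, {\it Rev. Mat. Iberoamericana} 12 (1996).

\bibitem[BS02]{BS02} M.~Bownik and D.~Speegle, Meyer type wavelet bases in $\R^2$, {\it J. Approx. Theory} 116 (2002), 49--75.

\bibitem[Cal00]{Cal00} A.~Calogero, A characterization of wavelets on general lattices, {\it J. Geom. Anal.} 10 (2000), 597--622.

\bibitem[Coh90]{Coh90} A.~Cohen, Ondelettes, analyses multir\'esolutions et filtres miroirs en quadrature, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 439--459.

\bibitem[DR07]{DR07} D.~E.~Dutkay and K.~R\o ysland, The algebra of harmonic functions for a matrix-valued transfer operator, {\it J. Funct. Anal.} 252 (2007), 734--762.

\bibitem[EHR11]{EHR11} R.~Exel, A.~an Huef and I.~Raeburn, Purely infinite simple $C^*$-algebras associated to integer dilation matrices, {\it Indiana Univ. Math. J.} 60 (2011), 1033--1058.

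\bibitem[Gar99]{Gar99} G.~Garrig\'os, Connectivity, homotopy degree, and other properties of $\alpha$-localized wavelets on $\R$, {\it Publ. Mat.} 43 (1999), 303--340.

\bibitem[Hus94]{Hus94} D.~Husemoller, {\it Fibre bundles}, third edition, Springer, New York, 1994.

\bibitem[Law91]{Law91} W.~M.~Lawton, Necessary and sufficient conditions for constructing orthonormal wavelet bases, {\it J. Math. Phys.} 32 (1991), 57--61.

\bibitem[Lem94]{Lem94} P.~G.~Lemari\'e-Rieusset, Projecteurs invariants, matrices de dilatation, ondelettes et analyses multi-r\'esolutions, {\it Rev. Mat. Iberoamericana} 10 (1994), 283--347.

\bibitem[LR07]{LR07} N.~S.~Larsen and I.~Raeburn, Projective multi-resolution analyses arising from direct limits of Hilbert modules, {\it Math. Scand.} 100 (2007), 317--360.

\bibitem[Pac07]{Pac07} J.~A.~Packer, Projective multiresolution analyses for dilations in higher dimensions, {\it J. Operator Theory} 57 (2007), 147--172.

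\bibitem[PR04]{PR04} J.~A.~Packer and M.~A.~Rieffel, Projective multi-resolution analyses for $L^2(\R^2)$, {\it J. Fourier Anal. Appl.} 10 (2004), 439--464.

\end{thebibliography}

\end{document}
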